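# Sharp pointer variables for quantum fields in finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a pointlike oscillator detector measures a scalar quantum field with no noise. We use the renormalized model of Blanco Sánchez, Garay and de Ramón, on any timelike trajectory of a (3+1)-dimensional globally hyperbolic spacetime. The only control is a smooth switching function. The induced observables of this model are smeared fields blurred by a filter, whose width was argued to vanish for infinite total damping. We prove that the width can be exactly zero after a finite interaction if and only if the memory kernel is nonzero on the interaction interval. The total damping can be arbitrarily small, and we identify the closure of the set of observables measured in this way. For analytic kernels and intervals longer than half a period, the largest number of noiseless quadratures is the smaller of 2 and the rank of the kernel. It is 0 for a massless field in Minkowski spacetime, 1 for a massless minimally coupled field in de Sitter spacetime, and 2 for a massive field in Minkowski spacetime.

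## I. Introduction

A local measurement of a quantum field consists of coupling the field to a probe and then reading the probe. Particle detectors [1] are the simplest probes. The framework of Fewster and Verch [2] identifies the field observable that a reading induces. This observable is usually unsharp, because the initial fluctuations of the probe survive in the outcome.

Much is known about removing this noise when the probe is another quantum field. Fewster, Jubb and Ruep constructed asymptotic measurement schemes for all local observables of the scalar field [3], and Mandrysch and Navascués realized Gaussian-modulated field measurements [4]. Fewster obtained exact schemes with compact coupling regions (see Remark 4.4 of [5], and also [6]). Among detector models, lattices of gapless qubits recover two-point functions non-perturbatively [7].

The work closest to ours is that of Blanco Sánchez, Garay and de Ramón [8], who treat one pointlike oscillator in curved spacetime. Their renormalized equation has a memory kernel $K$ and two free parameters, a damping coefficient and a Lamb shift. From a formal solution they find that the pointer measures a smeared field through a Gaussian filter of variance $\mathfrak H$. They argue that $\mathfrak H\to0$ when the integrated damping tends to infinity, and they solve the case $K=0$ in more detail.

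We show that memory allows the filter to be removed exactly.

1. The renormalized equation has a unique solution, even when $K$ is not a function. The commutation relations fix the damping coefficient (Theorem 1).
2. Some switching function supported in a given interval gives $\mathfrak H=0$ if and only if $K\neq0$ there. The noiseless observables are dense among the smeared fields supported after the onset of memory (Theorem 2).
3. The possibility of erasing the entire initial state of the detector is governed by the rank of $K$. Such erasure, unlike one sharp measurement, needs a minimum time (Theorem 3 and its corollary).

Several ingredients have precedents. The value of the damping coefficient is familiar from flat spacetime [9] and from the scalar self-force [10]. The weak-coupling step in Theorem 2 follows the idea of [3]. Violations of Huygens' principle are known to enable timelike signalling between detectors [11]. In rotating-wave models, memory can drive an excitation amplitude through zero [12]. In such models, perfect one-pass capture of a photon calls for a singular coupling [13], whereas a second pass permits a bounded one [14]. Our results make no rotating-wave approximation, hold in every field state, and use whatever memory the spacetime provides.

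Section II defines the model and Section III solves its dynamics. Section IV characterizes the sharp induced observables. Section V treats complete erasure, and Section VI applies the results to non-Gaussian states. Section VII concludes.

**Notation.** The signature is $(-,+,+,+)$, $\hbar=c=1$, and $\kappa=1/(4\pi)$. Test functions are real, and $\mathcal D(I)=C_c^\infty(I)$. Kernels are identified with integral operators, and $K^T(\tau,s)=K(s,\tau)$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_{1/2}$ for the $H^{1/2}(\mathbb R)$ norm. A *free solution* obeys $\ddot u+\Omega^2u=0$. The quantity
$$|v|_\tau=\big(\Omega^2v(\tau)^2+\dot v(\tau)^2\big)^{1/2}$$
is constant for free solutions.

## II. The model

Let $\mathsf z(\tau)$ be a smooth timelike curve, parametrized by proper time, in a smooth globally hyperbolic spacetime of dimension four. The action is
$$S=-\frac12\int dV\big[(\nabla\Phi)^2+(m^2+\xi R)\Phi^2\big]+\frac12\int d\tau\,(\dot Q^2-\Omega^2Q^2)-\int d\tau\,\chi\,Q\,\Phi(\mathsf z),\tag{1}$$
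with $\Omega>0$ fixed. We absorb the coupling constant into the switching function $\chi\in\mathcal D(I)$, where $I=(a,b)$ is bounded. The function $\chi$ may take both signs.

The free field is taken in the representation of a quasifree Hadamard state, and $\hat\phi_0(\tau)$ is its pull-back to the trajectory. Eliminating the interacting field gives, formally,
$$\ddot{\hat Q}+\Omega^2\hat Q-\chi\,G[\chi\hat Q]=-\chi\hat\phi_0,\tag{2}$$
where $G$ is the retarded propagator along the trajectory. Before the interaction, $\hat Q$ is a free oscillator $\hat Q_{\rm in}$ acting on the detector's Hilbert space.

## III. Pointer variable dynamics

In this section we give Eq. (2) a precise meaning and reduce it to an equation for ordinary functions.

### A. The memory kernel

Let $\mathcal W(\tau,s)$ be the two-point function of $\hat\phi_0$, and write $[\hat\phi_0(\tau),\hat\phi_0(s)]=-iE(\tau,s)$. We use two standard facts.

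**(H1)** Both pull-backs exist, and every covector in their wave-front sets has both components nonzero [15]. Hence these kernels, their transposes, and their products with smooth functions map $\mathcal D(\mathbb R)$ continuously into $C^\infty(\mathbb R)$ [16, Theorem 8.2.12].

**(H2)** Near the diagonal, the Hadamard form [17] shows that $\mathcal W+[4\pi^2(\tau-s-i0)^2]^{-1}$ is a function with at most a logarithmic singularity. Taking the antisymmetric part gives
$$E(\tau,s)=-2\kappa\,\delta'(\tau-s)+\operatorname{sgn}(\tau-s)V(\tau,s).\tag{3}$$
Here $V$ is the smooth tail of the retarded propagator, and [10]
$$V(\tau,\tau)=-\frac{m^2+(\xi-\frac16)R}{8\pi}.\tag{4}$$

Positivity of $\mathcal W$, a partition of unity and (H2) give
$$\mathcal W(f,f)\le C_I\|f\|_{1/2}^2,\qquad f\in\mathcal D(I).\tag{5}$$
Thus $H^{1/2}$ convergence of $f$ implies strong convergence of the Weyl operators $e^{i\hat\phi_0(f)}$.

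We define the memory kernel by $K=\theta(\tau-s)V$ near the diagonal and $K=\theta(\tau-s)E$ away from it. Then
$$E=K-K^T-2\kappa\,\partial_\tau .\tag{6}$$
Where a null geodesic joins two points of the trajectory, $K$ need not be a function. We allow this except in Section V. The condition $K=0$ on $I\times I$ says that no field emitted on this segment returns to it.

### B. Renormalized dynamics

The renormalization in [8] replaces $G$ by
$$G_{\rm R}=K-C_0-C_1\partial_\tau .$$
For now $C_0$ and $C_1$ may be smooth functions of $\tau$. Equation (2) becomes
$$L\hat Q=-\chi\hat\phi_0,\qquad L=\partial_\tau^2+\Omega^2-\chi G_{\rm R}\chi.\tag{7}$$
For constant $C_0=\Delta\Omega_0^2$ and $C_1=2\Gamma_0$, this is the final pointer equation of [8]. We solve it through the transposed equation, which runs backwards in time.

**Lemma 1.** *For smooth $r$ and given $(v,\dot v)(b)$, the equation $L^Tv=r$ has a unique smooth solution on $[a,b]$. It depends continuously on $\chi$, $r$ and the data in the $C^\infty$ topology. Its restriction to $[t,b]$ involves $\chi$ only on $[t,b]$.*

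*Proof.* On $[a,b]^2$, split $K=K_1+K_2$, with $K_1$ equal to $\theta(\tau-s)$ times a smooth function and $K_2$ supported in $\tau-s>\delta>0$. Let $L_1$ be $L$ with $K_1$ in place of $K$. The equation $L_1^Tv=r$ is a linear Volterra equation with smooth coefficients, for which the claims are standard.

Set $v_0=0$ and solve successively, with the prescribed data,
$$L_1^Tv_{n+1}=r+\chi K_2^T(\chi v_n).$$
Each step is continuous in $C^\infty$ by (H1), and uses only present and later values of $\chi$. By induction, $v_{n+1}=v_n$ for $\tau\ge b-n\delta$ when $n\geq1$. The iteration therefore stops after finitely many steps. The same induction, applied to the difference of two solutions, gives uniqueness. ∎

Put $\hat X_v=\dot v\hat Q-v\dot{\hat Q}$. This is constant wherever $v$ and $\hat Q$ are both free. We denote its early and late values by $\hat X_v^{\rm in}$ and $\hat X_v^{\rm out}$.

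For $\psi\in\mathcal D(\mathbb R)$, let $v_\psi$ solve $L^Tv_\psi=\psi$ and vanish at late times, enlarging $[a,b]$ in Lemma 1 if necessary. Define
$$\hat Q(\psi)=-\hat X^{\rm in}_{v_\psi}-\hat\phi_0(\chi v_\psi),$$
where $\hat X^{\rm in}$ is computed from $\hat Q_{\rm in}$. This operator-valued distribution equals $\hat Q_{\rm in}$ before $a$. It solves (7), because $v_{L^T\psi}=\psi$. It is the only such solution, because $\psi-L^T(\eta v_\psi)$ is supported before $a$ when $\eta$ cuts off only the far past.

Now let $L^Tv=0$. Testing (7) against $v$ times a cutoff equal to one on $[a,b]$ gives
$$\hat X_v^{\rm out}=\hat X_v^{\rm in}+\hat\phi_0(\chi v).\tag{8}$$

### C. The damping coefficient

**Theorem 1.** *The outgoing oscillator satisfies $[\hat Q,\dot{\hat Q}]=i$ for every $\chi\in\mathcal D(I)$ if and only if $C_1=\kappa$ on $I$. In the notation of [8], $\Gamma_0=1/(8\pi)$.*

*Proof.* Take solutions $v_1,v_2$ of $L^Tv=0$ whose Wronskian $W=v_1\dot v_2-\dot v_1v_2$ equals 1 at $b$. Set $f_i=\chi v_i$. Then $\dot W=f_1G_{\rm R}^Tf_2-f_2G_{\rm R}^Tf_1$, so
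$$W(a)=1+\langle f_1,(G_{\rm R}-G_{\rm R}^T)f_2\rangle.$$
Equations (6) and (8) give
$$[\hat Q(b),\dot{\hat Q}(b)]=iW(a)-i\langle f_1,Ef_2\rangle=i-i\int d\tau\,(C_1-\kappa)\chi^2W.$$
This proves sufficiency. For necessity, replace $\chi$ by $\lambda\chi$ and let $\lambda\to0$. Then $W\to1$ uniformly, so $\int(C_1-\kappa)\chi^2=0$ for every $\chi$. ∎

From now on $C_1=\kappa$, and the Lamb shift $C_0=\Delta$ is any fixed real constant. The equation $L^Tv=0$ reads
$$\ddot v+\Omega^2v+\Delta\chi^2v-\kappa\chi\,\partial_\tau(\chi v)=\chi h,\qquad h=K^T(\chi v).\tag{9}$$

## IV. Induced observables

In this section we find which field observables can be measured without noise.

### A. General detector state

For $t\ge b$, the pointer $\hat Q(t)$ is $\hat X_v^{\rm out}$ with $v=\Omega^{-1}\sin\Omega(\tau-t)$ at late times. Every quadrature is therefore a multiple of $\hat Q(t)$ for a suitable reading time.

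Let $\nu$ be the distribution of $\hat X_v^{\rm in}$ in the initial detector state. By (8), a bounded function $\zeta$ of the outgoing quadrature induces the field observable
$$\mathcal E\big[\zeta(\hat X_v^{\rm out})\big]=\int d\nu(x)\,\zeta\big(x+\hat\phi_0(\chi v)\big).\tag{10}$$
In the ground state, $\nu$ is the Gaussian filter of [8], with variance $\mathfrak H=|v|_a^2/(2\Omega)$.

We call a nonzero solution $v$ of (9), and its quadrature, **sharp** if $|v|_a=0$. In that case
$$\hat X_v^{\rm out}=\hat\phi_0(\chi v),\tag{11}$$
and the induced observable is the spectral measure of $\hat\phi_0(\chi v)$.

If $|v|_a\ne0$, then $\hat X_v^{\rm in}$ has absolutely continuous spectrum, so $\nu$ has a density. Hence $\|\mathcal E[e^{i\hat X_v^{\rm out}}]\|<1$. The induced observable is then not projection valued for any density matrix of the detector.

We need two tools to construct sharp solutions.

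### B. Short pulses

Let $0\ne\gamma\in\mathcal D((-\rho,\rho))$. A *pulse* of width $\ell$ at time $t$ is
$$\chi(\tau)=\ell^{-1/2}\gamma\big((\tau-t)/\ell\big).$$
It has $\int\chi^2=\int\gamma^2$. Writing $v(t+\ell x)=\ell w(x)$, so that $(w,w')=(v/\ell,\dot v)$, turns (9) into
$$w''-\kappa\gamma(\gamma w)'+(\ell\Delta\gamma^2+\ell^2\Omega^2)w=\ell^{1/2}\gamma h.\tag{12}$$
The limiting equation $w''=\kappa\gamma(\gamma w)'$ has the following property.

**(P)** *A solution that is a nonzero constant on one side of $\operatorname{supp}\gamma$ has nonzero slope on the other side.*

Indeed, multiplying by $w$ and integrating gives $[ww']_{-\rho}^{\rho}=\int_{-\rho}^{\rho}w'^2$. If both slopes vanished, $w$ would be a nonzero constant. The equation would then give $\gamma\gamma'=0$, and hence $\gamma=0$.

### C. Exact cancellation

Let $J\subset I$ be a compact interval such that $K=\theta V$ on $J\times J$, with $V$ smooth. Suppose the switching has already been chosen after $J$, and we add a piece $\chi_J$ supported inside $J$. On $J$, solutions of (9) then satisfy
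$$L_{\chi_J}^Tv_i=\chi_J\tilde h_i,\tag{13}$$
with data $y_i$ at the right end of $J$. Here $\tilde h_i$ is the contribution to $h$ from times after $J$. By Lemma 1, neither $y_i$ nor $\tilde h_i$ depends on $\chi_J$.

**Lemma 2.** *Let $n\in\{1,2\}$, and let $h_1,\dots,h_n\in C(J)$ be linearly independent. Suppose the $y_i$ are sufficiently small and the $\tilde h_i$ are sufficiently close to $h_i$ in $C(J)$. Then some $\chi_J\in\mathcal D(\operatorname{int}J)$ makes all $n$ solutions of (13) have zero data at the left end of $J$. For $n=1$, both $\chi_J$ and $\chi_Jv_1$ can be taken to tend to zero in $C^1$ as $(y_1,\tilde h_1)\to(0,h_1)$.*

*Proof.* Take $\chi_J=\sum_{j=1}^{2n}c_j\gamma_j$ with $\gamma_j\in\mathcal D(\operatorname{int}J)$. Let $F(c,y,\tilde h)\in\mathbb R^{2n}$ collect the data at the left end. Since (13) is a Volterra equation, $F$ is continuous, and smooth in $c$. Also $F(0,0,h)=0$.

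At this point, $\partial v_i/\partial c_j$ solves $\ddot v+\Omega^2v=\gamma_jh_i$ with zero data on the right. By Green's identity, its data on the left are in linear bijection with the moments $\int\gamma_jh_ie_k$, where $e_1,e_2$ is a basis of free solutions.

*Case 1: the $2n$ functions $h_ie_k$ are linearly independent.* This always holds for $n=1$, since nonzero free solutions have isolated zeros. Choose the $\gamma_j$ dual to these functions. Then $\partial_cF(0,0,h)$ is invertible, so $F(\cdot,0,h)$ has Brouwer degree $\pm1$ on every small enough ball about 0. Every continuous map sufficiently close to it has a zero in that ball. This proves the claim, and shrinking the ball gives the $C^1$ statement.

*Case 2: $n=2$ and $h_1u_1+h_2u_2=0$ for free solutions $u_1,u_2$, not both zero.* The $u_i$ are independent, since otherwise the $h_i$ would be dependent. They therefore have no common zero, and
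$$(h_1,h_2)=k\,(u_2,-u_1)$$
for a continuous $k\not\equiv0$. Shrink $J$ so that $k$ has no zeros, and fix $t\in\operatorname{int}J$.

Take the $\gamma_j$ supported away from $t$, and add the term $\ell^{-1/4}\gamma((\tau-t)/\ell)$ to $\chi_J$. With $\Gamma=\kappa\chi_J^2/2$ and $p=\dot v-\Gamma v$, Eq. (13) becomes
$$\dot v=p+\Gamma v,\qquad \dot p=\Gamma p+(\Gamma^2-\Omega^2-\Delta\chi_J^2)v+\chi_J\big(\tilde h+K^T(\chi_Jv)\big).$$
On the support of the added term,
$$\int|\chi_J|=O(\ell^{3/4}),\qquad\int\Gamma=O(\ell^{1/2}),\qquad\int\Gamma^2=\frac{\kappa^2}{4}\int\gamma^4=:\beta>0.$$
Gronwall's inequality bounds $(v,p)$ uniformly in $\ell$. Across this support, $v$ changes by $O(\ell^{1/2})$ and $p$ changes by $\beta v(t)+O(\ell^{1/2})$. The contribution of the added term to the memory is $O(\ell^{3/4})$.

Thus, as $\ell\to0$, the map $F(\cdot,0,h)$ converges uniformly on bounded sets to a map $F_0$. It is the map obtained by replacing the added term with the jump condition
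$$\dot v(t^+)-\dot v(t^-)=\beta v(t).$$
We have $F_0(0)=0$. The derivative of $F_0$ is again given by the moments above, with $e_k$ replaced by continuous, piecewise free solutions obeying this condition.

The four resulting products are independent. A relation between them reads $u_2\tilde u_1=u_1\tilde u_2$ for two such solutions $\tilde u_i$. Since $u_1^2$, $u_1u_2$ and $u_2^2$ are independent on every interval, $(\tilde u_1,\tilde u_2)=\alpha_\pm(u_1,u_2)$ on the two sides of $t$. Continuity gives $\alpha_+=\alpha_-$, and the jump condition then gives $\alpha_\pm=0$.

Choose the $\gamma_j$ dual to these products. Then $F_0$ has degree $\pm1$ on a small ball. Fix $\ell$ small enough to preserve this degree, and conclude as in Case 1. ∎

### D. Sharp pointer variables

Define the *onset of memory* by
$$s_0=\sup\{t\in[a,b]:\ K=0\text{ on }I\times(a,t)\}.$$
Thus $s_0<b$ exactly when $K\neq0$ on $I\times I$.

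**Theorem 2.**

*(i) If $v$ is sharp, then $\chi v$ is supported in $[s_0,b)$. If $s_0=b$, no switching function in $\mathcal D(I)$ admits a sharp solution.*

*(ii) Let $s_0<b$, $f\in\mathcal D((s_0,b))$ and $\varepsilon>0$. There are $\chi\in\mathcal D(I)$ and a sharp solution $v$ with*
$$\|\chi v-f\|_{1/2}<\varepsilon,\qquad\int\chi^2\,d\tau<\varepsilon.\tag{14}$$

*(iii) For any $K$, any $f\in\mathcal D(I)$ and any $\varepsilon>0$, the bounds (14) can be met with $|v|_a<\varepsilon$.*

*Proof.* (i) On $(a,s_0)$ we have $h=0$, so (9) is a homogeneous ordinary differential equation. Zero data at $a$ force $v=0$ on $[a,s_0]$.

(ii) Choose $c\in(s_0,b)$ with $\operatorname{supp}f\subset(c,b)$. The kernel is nonzero on $I\times(a,c)$, and it is a function near the diagonal. Its support therefore contains a point $(\tau_*,s_1)\in I\times I$ with $s_1<\min(c,\tau_*)$. Choose a small $\eta>0$ such that:

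- $U=[s_1-\eta,s_1+3\eta]$ lies in $(a,\min(c,\tau_*))$;
- $K=\theta V$ on $U\times U$;
- $u(\tau)=\sin\Omega(\tau-s_1-2\eta)$ does not vanish at $\tau_*$.

Set $J=[s_1-\eta,s_1+\eta]$.

No nonzero distribution with finite support belongs to $H^{-1/2}(\mathbb R)$. By duality, test functions vanishing near a given finite set are dense in $H^{1/2}$. After multiplying by a fixed cutoff, we obtain $\tilde f\in\mathcal D((s_1+3\eta,b))$ that vanishes near the zeros of $u$ and satisfies $\|\tilde f-f\|_{1/2}<\varepsilon/2$.

We may also assume $K^T\tilde f\not\equiv0$ on $J$. If necessary, add a small test function supported near $\tau_*$. A suitable one exists because $(\tau_*,s_1)\in\operatorname{supp}K$.

We now build $\chi=\chi_1+\chi_2+\chi_J$ backwards in time.

*Step 1: weak coupling to the target.* Let $\chi_1=\lambda\tilde f/u$, and let $v$ be the solution equal to $u/\lambda$ near $b$. By Lemma 1, $\lambda v\to u$ and $\chi_1v\to\tilde f$ in $C^\infty$ as $\lambda\to0$. Fix $\lambda$ so small that:

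- $\|\chi_1v-f\|_{1/2}<\varepsilon/2$ and $\int\chi_1^2<\varepsilon/3$;
- $h_1=K^T(\chi_1v)$ is not identically zero on $J$;
- $v$, which is free on $U$, has a simple zero $t\in(s_1+\eta,s_1+3\eta)$.

Write $B=\dot v(t)\ne0$.

*Step 2: a pulse makes $v$ small.* Take $\gamma\neq0$ with $\int\gamma^2<\varepsilon/3$. By (P), a limiting solution that is a nonzero constant on the left is affine with nonzero slope on the right. Translate $\gamma$, enlarging $\rho$ if needed, and rescale this solution. We obtain a limiting solution $w_0$ that is constant on the left and equals $Bx$ on the right.

Let $\chi_2$ be the corresponding pulse of width $\ell$ at $t$. The solution after the pulse is unchanged, so its scaled data at $x=\rho$ differ from those of $w_0$ by $O(\ell^2)$.

Let $H$ be the supremum of $|h|$ for $|x|\le\rho$. Since $h_1$ is smooth and $V$ is bounded on $U\times U$, Eq. (12) and Gronwall's inequality give
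$$H\le C\big(1+\ell^{3/2}\sup|w|\big),\qquad\sup|w|\le C\big(1+\ell^{1/2}H\big).$$
Both quantities are therefore bounded as $\ell\to0$. Equation (12) then gives $w=w_0+O(\ell^{1/2})$ in $C^1[-\rho,\rho]$. Since $w_0'(-\rho)=0$,
$$|v|_{t-\rho\ell}=O(\ell^{1/2}).\tag{15}$$

The pulse contributes $f_2=\chi_2v=\ell^{1/2}(\gamma w)((\tau-t)/\ell)$ to the smearing function. This satisfies
$$\|f_2\|_{L^1}=O(\ell^{3/2}),\qquad\|f_2\|_{1/2}^2\le\|f_2\|\,\|f_2\|_{H^1}=O(\ell).\tag{16}$$

*Step 3: memory cancels the remainder.* By (15), the data at the right end of $J$ tend to zero with $\ell$. By (16), $\tilde h_1=h_1+K^Tf_2$ tends to $h_1$ uniformly on $J$. For small $\ell$, Lemma 2 provides $\chi_J$ such that $v$ has zero data at the left end of $J$. Since $\chi$ vanishes before $J$, the solution is sharp. Both $\chi_J$ and $\chi_Jv$ tend to zero in $C^1$, so (14) holds for small $\ell$.

(iii) Place $U$ anywhere in $I$ before $\operatorname{supp}f$, omit the conditions involving $\tau_*$ and $J$, and stop after Step 2. ∎

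Translations are continuous in $H^{1/2}$. Parts (i) and (ii) therefore show that, for $s_0<b$, **the closure of the set of sharply measured smearing functions is exactly the closure of $\mathcal D((s_0,b))$.**

By (4), $s_0=a$ whenever $m^2+(\xi-\frac16)R\ne0$ along the segment. For a massive field in Minkowski spacetime, the sharp observables are thus dense on every trajectory, however small the mass and however short the interval. The total damping $\frac\kappa2\int\chi^2$, which tends to infinity in the limit considered in [8], can be arbitrarily small.

## V. Systems with a smooth memory kernel

We now ask when all quadratures can be sharp at once. Throughout this section, $K=\theta(\tau-s)V$ on $I\times I$, with $V$ smooth on $[a,b]^2$.

Let $N(I)\in\{0,1,2\}$ be the maximum, over $\chi\in\mathcal D(I)$, of the dimension of the space of solutions of (9) with $|v|_a=0$. If this dimension is 2, then
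$$\hat Q(b)=\hat\phi_0(f_1),\qquad\dot{\hat Q}(b)=\hat\phi_0(f_2)\tag{17}$$
for some $f_1,f_2\in\mathcal D(I)$. By Theorem 1, these fields form a canonical pair. The detector then holds exactly one local mode of the field and retains nothing of its own initial state.

### A. Complete erasure

**Theorem 3.** *Let $T=b-a$, $k_0=T\sup|V|$ and $\mu=\max(\Delta,0)+k_0$.*

*(i) If $V(\tau,s)=A(\tau)B(s)$ with $A$ and $B$ smooth, then $N(I)\le1$.*

*(ii) If $N(I)=2$, then $(\Omega T/\pi)^2+8\pi\mu T>1$. If also $\Delta\le-k_0$, then $T>\pi/\Omega$.*

*(iii) Let $J,J'\subset I$ be compact intervals, with $J'$ later than $J$ and separated from it by more than $\pi/\Omega$. If the functions $V(\tau,\cdot)|_J$, for $\tau\in J'$, span at least two dimensions, then $N(I)=2$.*

*Proof.* (i) Put $y(\tau)=\int_\tau^bA\chi v$, so that $h=By$. Equation (9) becomes a linear differential system for $(v,\dot v,y)$, whose solutions are determined by their values at $a$. Those with $|v|_a=0$ are determined by the single number $y(a)$.

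(ii) If every solution vanishes near $a$, choose a nonzero one with $v(b)=0$, and put $f=\chi v$. Multiplying (9) by $v$ gives
$$\partial_\tau\big(v\dot v-\tfrac\kappa2f^2\big)=\dot v^2-\Omega^2v^2-\Delta f^2+fK^Tf=:e.$$
Hence
$$\int_I e=0,\qquad\int_I(b-\tau)\,e=-\tfrac\kappa2\|f\|^2.$$
Let $Y=\Omega^2\|v\|^2+\mu\|f\|^2$, with norms taken on $I$. Since $\|K^Tf\|\le k_0\|f\|$, these identities imply $\|\dot v\|^2\le Y$ and $\|f\|^2\le8\pi TY$.

Wirtinger's inequality gives $\|v\|<(T/\pi)\|\dot v\|$. It is strict because $v$ vanishes near $a$. Substituting into the definition of $Y$ proves the first claim. If $\Delta\le-k_0$, then $\int e=0$ gives $\|\dot v\|\le\Omega\|v\|$, which proves the second.

(iii) We again work backwards, now with two solutions.

*Step 1: two independent memory signals.* Choose $\tau_1,\tau_2\in\operatorname{int}J'$ such that $V(\tau_1,\cdot)$ and $V(\tau_2,\cdot)$ are independent on $J$. This is an open condition, so we may also assume $\sin\Omega(\tau_1-\tau_2)\neq0$. The matrix $e_i(\tau_j)$ of a free basis is then invertible.

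If $\psi\in\mathcal D(\operatorname{int}J')$ approximates $\delta_{\tau_1}+\delta_{\tau_2}$ well enough, the functions $K^T(\psi e_i)$ are independent on $J$. Take $\chi_1=\lambda\psi$, and let $v_i$ be the solutions equal to $e_i$ near $b$. By Lemma 1 we can fix a small $\lambda\ne0$ such that the functions $h_i=K^T(\chi_1v_i)$ are independent on $J$.

*Step 2: two pulses shrink all data.* Between $J$ and $J'$, let $\chi_2$ consist of two identical pulses of width $\ell$. Their windows $|x|\le\rho$ are separated by a gap $\pi/\Omega+\ell\sigma$, with $\sigma$ to be chosen.

First set $h=0$. In the scaled data $(v/\ell,\dot v)$, the backward transfer matrix of either pulse is $M_\ell=M+O(\ell)$. Its lower-left entry satisfies $M_{21}\ne0$ by (P). Liouville's formula gives
$$\det M_\ell=d:=e^{-\kappa\int\gamma^2}.$$
The backward transfer matrix of the gap has determinant 1. For bounded $\sigma$ it equals
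$$P=-\begin{pmatrix}1&-\sigma\\0&1\end{pmatrix}+O(\ell^2).$$
Therefore
$$\operatorname{tr}(M_\ell P)=\sigma M_{21}-\operatorname{tr}M+O(\ell).$$
By the intermediate value theorem, this trace vanishes for some bounded $\sigma=\sigma(\ell)$. The Cayley–Hamilton theorem then gives $(M_\ell P)^2=-d\,\mathbb 1$, that is,
$$M_\ell PM_\ell=-d\,P^{-1}.\tag{18}$$
Since $P^{-1}$ is a free evolution, the pair of pulses multiplies $|v|$ by exactly $d$.

Now restore $h$, and let $H$ be its supremum in absolute value over the two windows. The unforced solution has scaled data $O(1/\ell)$ there. By (12) and the boundedness of $P$, the forcing changes the scaled data by $O(\ell^{1/2}H)$. Consequently
$$\|\chi_2v_i\|_{L^1}\le C\ell^{1/2}\big(1+\ell^{3/2}H\big),\qquad H\le C\big(1+\|\chi_2v_i\|_{L^1}\big).$$
Thus $H$ is bounded and $\|\chi_2v_i\|_{L^1}=O(\ell^{1/2})$. Comparing the two sides of the pair,
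$$|v_i|_{\rm left}=d\,|v_i|_{\rm right}+O(\ell^{1/2}).$$

*Step 3: cancellation.* The numbers $|v_i|_{\rm right}$ were fixed in Step 1. First take $\int\gamma^2$ large, and then take $\ell$ small. The data of both solutions at the right end of $J$ become arbitrarily small. At the same time, $\tilde h_i=h_i+K^T(\chi_2v_i)$ becomes arbitrarily close to $h_i$ on $J$. Lemma 2 with $n=2$ makes both solutions sharp. ∎

### B. Analytic kernels

Let $\operatorname{rank}V$ be the dimension of the span of the functions $V(\tau,\cdot)$.

**Corollary.** *If $V$ is real analytic on $I\times I$ and $b-a>\pi/\Omega$, then, for every Lamb shift,*
$$N(I)=\min(2,\operatorname{rank}V).\tag{19}$$

*Proof.* Rank 0 is covered by Theorem 2(i). For rank 1, analyticity gives $K\neq0$, so Theorems 2(ii) and 3(i) give $N=1$. For higher rank, the analytic function $\det[V(\tau_i,s_j)]_{i,j=1,2}$ is not identically zero on $I^4$. It is therefore nonzero somewhere in $J'\times J'\times J\times J$ for any intervals $J$ and $J'$, and Theorem 3(iii) applies. ∎

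All three values occur. In the following examples $b-a>\pi/\Omega$.

- **Massless field in Minkowski spacetime.** Here $V=0$, so $N=0$ on every trajectory.
- **Massless minimally coupled field in de Sitter spacetime.** The tail is the constant $R/(48\pi)$ [18], so $N=1$ on every trajectory. Complete erasure is impossible however long the interaction lasts.
- **Massive field in Minkowski spacetime.** Here $V=-mJ_1(mr)/(4\pi r)$, where $J_1$ is the Bessel function and $r^2=-(\mathsf z(\tau)-\mathsf z(s))^2$. This is analytic on any analytic trajectory. For $\tau\ne s$ we have $|V(\tau,s)|<|V(\tau,\tau)|=m^2/(8\pi)$, so the rank is at least 2 and $N=2$.

The half-period hypothesis cannot be weakened in general. In the last example, take $\Delta\le-m^2/(8\Omega)$. Then $\Delta\le-k_0$ whenever $T\le\pi/\Omega$. By Theorem 3(ii) and the corollary, complete erasure is possible if and only if $T>\pi/\Omega$.

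## VI. Non-Gaussianity

In [8], the cumulants of the pointer of order three and higher equal those of a smeared field, provided the detector starts in a Gaussian state uncorrelated with the field. A sharp pointer needs neither assumption. Equation (11) is an operator identity, so for every joint initial density matrix and every real $q$,
$$\big\langle e^{iq\hat X_v^{\rm out}}\big\rangle=\big\langle e^{iq\hat\phi_0(\chi v)}\big\rangle .$$
The two probability distributions coincide, and no deconvolution is needed.

By (5) and Theorem 2, these distributions determine $\langle e^{i\hat\phi_0(f)}\rangle$ for every $f\in\mathcal D((s_0,b))$. They therefore determine the state on the von Neumann algebra generated by those Weyl operators. Weak limits of Gaussian distributions are Gaussian, so any non-Gaussianity of this restricted state appears in some sharp pointer.

When (17) holds, the final Wigner function of the detector equals the initial Wigner function of the field mode $(\hat\phi_0(f_1),\hat\phi_0(f_2))$, including any negative values.

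## VII. Conclusions

The renormalized pointer model has a unique solution on every timelike trajectory, and the Lamb shift is its only free renormalization parameter. A suitable switching function removes the detector's noise exactly if and only if part of the field emitted by the detector returns to it. For analytic kernels and intervals longer than half a period, Eq. (19) counts the quadratures from which the noise can be removed simultaneously. The ideal measurement that appears in [8] as a limit is thus attained in finite time by one oscillator.

As in [8], we assume an ideal final reading of the oscillator. Our switching functions change sign and contain short, intense pulses, and we have not bounded their energy cost. The results concern outcome statistics and do not assert a Lüders update of the field. Complete erasure for singular kernels, and the optimal erasure time for a general Lamb shift, remain open.
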